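\documentclass[twoside]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\vtrue}{\mathbf{v}^{\star}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\data}{\mathcal{Y}}
\newcommand{\post}{\mu_{\mathcal{Y}}^N}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of Bayesian Consistency for Flows\\
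  Observed Through a Passive Scalar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A steady incompressible flow $\bv$ on the two-dimensional torus is to be
  inferred from noisy point values of a scalar $\theta$ that obeys
  \[
    \partial_t\theta=-\bv\cdot\nabla\theta+\kappa\Delta\theta,
    \qquad \theta(0,\cdot)=\theta_0 .
  \]
  Borggaard, Glatt-Holtz and Krometis proved that, given two suitable initial
  conditions, random observation points, and a support and a tail condition,
  the Bayesian posterior converges almost surely to the point mass at the true
  flow. We give a short, self-contained proof of their theorem. The
  root-mean-square misfit is a $1$-Lipschitz function of the scalar field,
  whatever the data. Hence the ordinary law of large numbers, applied at one
  false flow and at the true one, rules out a whole neighborhood of the false
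  flow, and a finite cover finishes the argument. Neither a uniform law of
  large numbers nor continuity of the inverse map is needed, and a Neumann
  series replaces the Sobolev energy estimates for the forward problem.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

This note concerns the recovery of a fluid velocity from measurements of a
tracer carried by the fluid. On the torus $\TT=\R^2/\Z^2$ and over a time
interval $[0,T]$, the tracer evolves by
\begin{equation}\label{eq:ad}
  \partial_t\theta(t,\x)=-\bv(\x)\cdot\nabla\theta(t,\x)+\kappa\Delta\theta(t,\x),
  \qquad \theta(0,\x)=\theta_0(\x),
\end{equation}
in which
\begin{itemize}
\item $\theta$ is the \emph{passive scalar}, whose initial state $\theta_0$ is
  chosen by the experimenter;
\item $\bv$ is the unknown \emph{background flow}, steady and divergence free;
\item $\kappa>0$ is a known \emph{diffusivity}.
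\end{itemize}
The data are $N$ point values of the scalar generated by a true flow $\vtrue$,
each perturbed by Gaussian noise. Bayes' rule turns these data and a prior
$\mu_0$ into a posterior $\post$; see \cite{BGKb} for the modeling and for
computations. The inference is \emph{consistent} if $\post$ converges to the
Dirac measure $\delta_{\vtrue}$ as $N\to\infty$.

Consistency was established by Borggaard, Glatt-Holtz and Krometis
\cite[Theorem 3.2]{BGK}. They derive continuity of the forward map from
fractional Sobolev energy estimates, and show that this map is injective, with
a continuous inverse on compact sets. They next prove a uniform law of large
numbers and apply it to the expanded log-likelihood. This yields concentration
of the posterior near the true scalar field, which the inverse map transfers to
the flow.

We prove the same theorem with much less. The statistical step rests on writing
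the likelihood in terms of the \emph{root}-mean-square misfit. This is a
Euclidean distance, so by the triangle inequality it changes by at most
$\delta$ when the scalar field changes uniformly by at most $\delta$. The bound
holds for every $N$ and every realization of the data. Comparing the likelihood
on two neighborhoods thus reduces to comparing it at their centers, which the
scalar law of large numbers does. The analytic step rests on the fact that only
the supremum norm of $\theta$ matters. In that norm \eqref{eq:ad} is a linear
Volterra equation, and one estimate gives existence, uniqueness and continuous
dependence on $\bv$. No result of \cite{BGK} and no general consistency theorem
is assumed.

The plan of excluding each false parameter locally and then using compactness
is due to Wald \cite{Wald}; for posterior measures see Berk
\cite{Berk66,Berk70}. In that tradition the log-likelihood is controlled on a
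neighborhood through integrability conditions on its local suprema. The general
statement closest to our argument is that of Miller \cite[Theorem 3]{Miller},
which uses equicontinuity of the normalized log-likelihoods and their
convergence at every parameter. Another classical route is Schwartz's theorem
\cite{Schwartz}. Its proof combines a Kullback--Leibler lower bound on the
normalizing constant with exponential bounds for tests or Hellinger affinities;
see \cite[Section 3]{CR}. Here the triangle inequality, a familiar tool in
least squares, takes the place of these devices and bounds the numerator and
denominator of Bayes' formula together. Our injectivity argument is that of
\cite[Lemma 4.3]{BGK}, and the Volterra equation is solved with the standard
weighted norm of Bielecki \cite{Bielecki}.

For other inverse problems governed by PDEs there is now a substantial theory
of contraction rates, based on quantitative stability estimates; see, e.g.,
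\cite{Vollmer,Nickl,NT,PSZ}. Like \cite{BGK}, we do not pursue rates. We know
of no other written proof of the theorem of \cite{BGK}.

Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:main} states
the theorem. Section~\ref{sec:inj} shows that the scalar fields determine the
flow, and Section~\ref{sec:conv} contains the whole statistical argument. The
forward problem is solved in Appendix~\ref{sec:app}.

\section{Preliminaries}
\label{sec:prelim}

We introduce in turn the spaces of flows, the forward map and the posterior.
The setting is that of \cite{BGK}.

\subsection{Spaces of Divergence-Free Flows}

Let $H^s(\TT)$ be the Sobolev space of real, mean-zero functions or vector
fields, normed through Fourier coefficients by
$\norm{u}_{H^s}^2=\sum_{\kk\ne0}|\kk|^{2s}|\hat u_\kk|^2$. Fix $1<m<m^\star$
and put
\[
  H=\{\bv\in H^m(\TT):\nabla\cdot\bv=0\},\qquad
  V=\{\bv\in H^{m^\star}(\TT):\nabla\cdot\bv=0\},
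\]
with $\norm{\bv}_V=\infty$ for $\bv\in H\setminus V$. We use two standard
facts. By Sobolev's theorem, $H^m(\TT)$ embeds continuously in $C(\TT)$. By
Rellich's theorem, the balls $\{\norm{\bv}_V\le r\}$ are compact in $H$.

\subsection{The Advection-Diffusion Problem}

Fix $T>0$ and write $Q=[0,T]\times\TT$.

\begin{Def}[Solution]\label{def:sol}
  A solution of \eqref{eq:ad} is a function $\theta\in C(Q)$ with
  $\theta(0,\cdot)=\theta_0$ such that
  \begin{equation}\label{eq:weak}
    \frac{d}{dt}\int_{\TT}\theta\,\phi\,d\x
    =\int_{\TT}\theta\,(\kappa\Delta\phi+\bv\cdot\nabla\phi)\,d\x,
    \qquad 0\le t\le T,
  \end{equation}
  for every Fourier mode $\phi(\x)=e^{-2\pi i\kk\cdot\x}$, $\kk\in\Z^2$.
\end{Def}

The right side of \eqref{eq:weak} is continuous in $t$. It therefore makes no
difference whether the derivative is taken in distributions or classically
(one-sided at the endpoints).

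\begin{Prop}[Well-posedness and continuity]\label{prop:fwd}
  Fix $\theta_0\in C(\TT)$. For each $\bv\in H$, equation \eqref{eq:ad} has
  exactly one solution $\theta(\cdot\,;\bv,\theta_0)$, and the map
  $\bv\mapsto\theta(\cdot\,;\bv,\theta_0)$ is continuous from $H$ to $C(Q)$.
\end{Prop}

The proof is in Appendix~\ref{sec:app}. For $\theta_0\in H^m(\TT)$, the weak
solutions considered in \cite{BGK} belong to $C([0,T];H^m)\subset C(Q)$ and
satisfy \eqref{eq:weak} after an integration by parts. By uniqueness they are
the solutions considered here.

\subsection{The Bayesian Inverse Problem}

One experiment may fail to determine the flow: if $\theta_0$ depends only on
$x_1$, then all shear flows $(0,g(x_1))$ produce the same scalar
\cite[Remark 2.6]{BGK}. We therefore fix two initial conditions
$\theta_0^{(1)},\theta_0^{(2)}\in H^m(\TT)$ and define
\[
  \Sol=(\Sol_1,\Sol_2):H\to C(Q)^2,\qquad
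  \Sol_i(\bv)=\theta(\cdot\,;\bv,\theta_0^{(i)}).
\]
On $C(Q)^2$ we let $\norm{\cdot}_\infty$ be the larger of the two supremum
norms. By Proposition~\ref{prop:fwd}, $\Sol$ is continuous.

\begin{Def}[Data and posterior]\label{def:data}
  Let $(t_j,\x_j)$, $j\ge1$, be i.i.d.\ uniform points of $Q$. Let $\eta_j$,
  $j\ge1$, be i.i.d.\ $N(0,\sigma^2)$ variables, $\sigma>0$, independent of the
  points. Given a true flow $\vtrue\in H$, set
  \[
    \G_{2j-1}(\bv)=\Sol_1(\bv)(t_j,\x_j),\qquad
    \G_{2j}(\bv)=\Sol_2(\bv)(t_j,\x_j),\qquad
    \data_j=\G_j(\vtrue)+\eta_j .
  \]
  The \emph{misfit} of a flow $\bv$ after $N$ observations is
  \[
    R_N(\bv)=\Bigl(\frac1N\sum_{j=1}^N\bigl(\data_j-\G_j(\bv)\bigr)^2\Bigr)^{1/2}.
  \]
  For a Borel probability measure $\mu_0$ on $H$, the \emph{prior}, the
  \emph{posterior} is given by Bayes' formula
  \begin{equation}\label{eq:bayes}
    \post(B)=
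    \frac{\int_B\exp\bigl(-NR_N(\bv)^2/2\sigma^2\bigr)\,\mu_0(d\bv)}
         {\int_H\exp\bigl(-NR_N(\bv)^2/2\sigma^2\bigr)\,\mu_0(d\bv)},
    \qquad B\subset H\text{ Borel}.
  \end{equation}
\end{Def}

\section{Statement of the Main Result}
\label{sec:main}

The theorem has three hypotheses, concerning the initial conditions, the
support of the prior, and the tails of the posteriors.

\begin{Thm}[Consistency; Borggaard, Glatt-Holtz and Krometis]\label{thm:main}
  In the setting of Definition~\ref{def:data}, assume that
  \begin{equation}\label{eq:ic}
    \bigl(\nabla\theta_0^{(1)}(\x)\bigr)^\perp\cdot\nabla\theta_0^{(2)}(\x)\ne0
    \quad\text{for almost every }\x\in\TT,
  \end{equation}
  where $(a,b)^\perp=(-b,a)$, and that
  \begin{equation}\label{eq:support}
    \mu_0\bigl(\norm{\bv-\vtrue}_H\le r\bigr)>0\quad\text{for every }r>0 .
  \end{equation}
  Assume also that
  \begin{equation}\label{eq:tail}
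    M:=\sup_N\int_H f(\norm{\bv}_V)\,\post(d\bv)<\infty\quad\text{almost surely}
  \end{equation}
  for some nondecreasing $f:[0,\infty)\to[0,\infty)$ with
  $f(\infty):=\lim_{r\to\infty}f(r)=\infty$. Then, almost surely,
  $\post\rightharpoonup\delta_{\vtrue}$ weakly in $H$; that is,
  \[
    \lim_{N\to\infty}\int_H g\,d\post=g(\vtrue)
    \quad\text{for all }g\in C_b(H).
  \]
\end{Thm}

\begin{Rmk}[Relation to the original statement]
  In \cite[Theorem 3.2]{BGK} one assumes that $\vtrue\in V$ and that
  \eqref{eq:support} holds with the norm of $V$. Since
  $\norm{\cdot}_H\le\norm{\cdot}_V$, this implies \eqref{eq:support}. The other
  hypotheses and the conclusion are the same, so Theorem~\ref{thm:main}
  contains the original result.
\end{Rmk}

\begin{Rmk}[Examples]
  Condition \eqref{eq:ic} holds for $\theta_0^{(i)}(\x)=\sin2\pi x_i$.
  Condition \eqref{eq:tail} holds whenever $\mu_0$ is carried by a ball of $V$,
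  as noted in \cite[Remark 3.5]{BGK}.
\end{Rmk}

Each hypothesis enters the proof at one point. By \eqref{eq:ic}, a false flow
produces a false pair of scalar fields (Lemma~\ref{lem:inj}). By
\eqref{eq:support}, it then has a neighborhood whose posterior mass tends to
zero (Lemma~\ref{lem:local}). By \eqref{eq:tail}, it is enough to treat compact
sets of false flows, and these are covered by finitely many such neighborhoods.

\section{Injectivity of the Forward Map}
\label{sec:inj}

As in \cite{BGK}, the flow can be read off from the equation at time zero.

\begin{Lem}[$\Sol$ is injective]\label{lem:inj}
  Assume \eqref{eq:ic}. If $\bv,\bw\in H$ and $\Sol(\bv)=\Sol(\bw)$, then
  $\bv=\bw$.
\end{Lem}

\begin{proof}
  Subtract the identities \eqref{eq:weak} for $\bv$ and for $\bw$ at $t=0$.
  Since $\bv-\bw$ is divergence free, we get
  \[
    0=\int_{\TT}\theta_0^{(i)}\,(\bv-\bw)\cdot\nabla\phi\,d\x
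     =-\int_{\TT}\phi\,(\bv-\bw)\cdot\nabla\theta_0^{(i)}\,d\x,\qquad i=1,2,
  \]
  for every Fourier mode $\phi$. So the $L^2$ functions
  $(\bv-\bw)\cdot\nabla\theta_0^{(i)}$ vanish. By \eqref{eq:ic} the two
  gradients span $\R^2$ almost everywhere, and hence $\bv=\bw$.
\end{proof}

\section{Convergence of the Posterior to the True Flow}
\label{sec:conv}

The triangle inequality in $\R^N$ gives, for all data, all $N$ and all
$\bv,\bw\in H$,
\begin{equation}\label{eq:lip}
  |R_N(\bv)-R_N(\bw)|
  \le\Bigl(\frac1N\sum_{j=1}^N\bigl(\G_j(\bv)-\G_j(\bw)\bigr)^2\Bigr)^{1/2}
  \le\norm{\Sol(\bv)-\Sol(\bw)}_\infty .
\end{equation}
This is all the uniformity that we need.

\begin{Lem}[Exclusion of a false flow]\label{lem:local}
  Assume \eqref{eq:ic} and \eqref{eq:support}. Every $\bw\in H$ other than
  $\vtrue$ has a nonrandom open neighborhood $U\subset H$ such that
  $\post(U)\to0$ almost surely.
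\end{Lem}

\begin{proof}
  The residuals $\data_j-\G_j(\bw)=\eta_j+\G_j(\vtrue)-\G_j(\bw)$ of odd index
  are i.i.d.\ and square integrable, and so are those of even index. The noise
  is centered and independent of the points. The strong law of large numbers,
  applied to each parity, therefore shows that almost surely
  \[
    R_N(\vtrue)\to\sigma,\qquad
    R_N(\bw)\to\rho:=
    \Bigl(\sigma^2+\frac1{2T}\int_Q|\Sol(\bw)-\Sol(\vtrue)|^2\,d\x\,dt\Bigr)^{1/2}.
  \]
  The integrand is continuous and, by Lemma~\ref{lem:inj}, not identically
  zero. Thus $\delta:=(\rho-\sigma)/4$ is positive. The sets
  \[
    U=\{\bv:\norm{\Sol(\bv)-\Sol(\bw)}_\infty<\delta\},\qquad
    U^\star=\{\bv:\norm{\Sol(\bv)-\Sol(\vtrue)}_\infty<\delta\}
  \]
  are open because $\Sol$ is continuous, and $\mu_0(U^\star)>0$ by
  \eqref{eq:support}.

  Almost surely, $R_N(\bw)\ge R_N(\vtrue)+3\delta$ for all large $N$. For such
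  $N$, put $a=R_N(\vtrue)+\delta$. By \eqref{eq:lip}, we have $R_N\le a$ on
  $U^\star$ and $R_N\ge a+\delta$ on $U$. Restricting the denominator of
  \eqref{eq:bayes} to $U^\star$ gives
  \[
    \post(U)\le
    \frac{e^{-N(a+\delta)^2/2\sigma^2}}{e^{-Na^2/2\sigma^2}\,\mu_0(U^\star)}
    \le\frac{e^{-N\delta^2/2\sigma^2}}{\mu_0(U^\star)}\longrightarrow0 .
    \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For each integer $n\ge1$, the set
  \[
    K_n=\{\bv\in H:\norm{\bv}_V\le n,\ \norm{\bv-\vtrue}_H\ge1/n\}
  \]
  is compact and omits $\vtrue$, so finitely many neighborhoods from
  Lemma~\ref{lem:local} cover it. Hence there is an event of probability one on
  which $M<\infty$ and $\lim_N\post(K_n)=0$ for every $n$. We work on this
  event.

  Let $\epsilon>0$. For any $n\ge1/\epsilon$ with $f(n)>0$, Markov's inequality
  and \eqref{eq:tail} give
  \[
    \post\bigl(\norm{\bv-\vtrue}_H\ge\epsilon\bigr)
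    \le\post(K_n)+\post\bigl(\norm{\bv}_V>n\bigr)
    \le\post(K_n)+\frac{M}{f(n)} .
  \]
  Letting $N\to\infty$ and then $n\to\infty$ shows that the left side tends to
  zero. Consequently, for $g\in C_b(H)$,
  \[
    \limsup_{N\to\infty}\Bigl|\int_H g\,d\post-g(\vtrue)\Bigr|
    \le\sup_{\norm{\bv-\vtrue}_H<\epsilon}|g(\bv)-g(\vtrue)|,
  \]
  and the right side tends to zero with $\epsilon$.
\end{proof}

\begin{Rmk}[Tightness is the exact condition]
  Assume only \eqref{eq:ic} and \eqref{eq:support}. Since $H$ is separable,
  countably many neighborhoods from Lemma~\ref{lem:local} cover
  $H\setminus\{\vtrue\}$. So, on a single event of probability one,
  $\post(K)\to0$ for all compact $K\subset H\setminus\{\vtrue\}$. On this event,
  tightness of $(\post)_N$ in $H$ implies
  $\post\rightharpoonup\delta_{\vtrue}$, as above. The converse holds because a
  weakly convergent sequence of probability measures on a complete separable
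  metric space is tight \cite[Theorem 5.2]{Billingsley}. In particular we
  recover the variant in \cite[Remark 3.9]{BGK}, where $\vtrue\notin V$ is
  allowed and \eqref{eq:tail} is imposed on $\norm{\bv-\vtrue}_V$.
\end{Rmk}

\appendix

\section{A Neumann Series for the Solution Map}
\label{sec:app}

\begin{proof}[Proof of Proposition~\ref{prop:fwd}]
  Let $p_s(\y)=(4\pi\kappa s)^{-1}e^{-|\y|^2/4\kappa s}$ be the heat kernel on
  $\R^2$. By scaling, $\norm{\nabla p_s}_{L^1}=cs^{-1/2}$ with $c=c(\kappa)$.
  Regarding functions on $\TT$ as periodic functions on $\R^2$, define
  $h\in C(Q)$ by $h(0)=\theta_0$ and $h(t)=p_t*\theta_0$. For $\theta\in C(Q)$,
  set
  \[
    (A_\bv\theta)(t,\x)=\int_0^t\!\!\int_{\R^2}
    \nabla p_s(\y)\cdot\bv(\x-\y)\,\theta(t-s,\x-\y)\,d\y\,ds .
  \]
  By dominated convergence, $A_\bv\theta\in C(Q)$.

  With $\alpha_\kk=4\pi^2\kappa|\kk|^2$, identity \eqref{eq:weak} reads
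  $\hat\theta_\kk'=-\alpha_\kk\hat\theta_\kk
  -2\pi i\kk\cdot\widehat{(\bv\theta)}_\kk$. By variation of constants,
  $\theta\in C(Q)$ is thus a solution if and only if, for all $\kk$ and $t$,
  \[
    \hat\theta_\kk(t)
    +\int_0^te^{-\alpha_\kk s}\,2\pi i\kk\cdot\widehat{(\bv\theta)}_\kk(t-s)\,ds
    =e^{-\alpha_\kk t}\,\widehat{(\theta_0)}_\kk .
  \]
  Convolution with $p_s$ multiplies the $\kk$th Fourier coefficient by
  $e^{-\alpha_\kk s}$, so this says exactly that $(I+A_\bv)\theta=h$.

  For $\lambda>0$, the norm
  $\norm{\theta}_{(\lambda)}=\max_Qe^{-\lambda t}|\theta(t,\x)|$ is equivalent
  to the supremum norm, and
  \begin{equation}\label{eq:volterra}
    \norm{A_\bv\theta}_{(\lambda)}
    \le\norm{\bv}_\infty\norm{\theta}_{(\lambda)}
       \int_0^\infty cs^{-1/2}e^{-\lambda s}\,ds
    =c\sqrt{\pi/\lambda}\,\norm{\bv}_\infty\norm{\theta}_{(\lambda)} .
  \end{equation}
  Given $\bv$, choose $\lambda$ with
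  $c\sqrt{\pi/\lambda}\,\norm{\bv}_\infty<1$. The Neumann series then shows that
  $I+A_\bv$ has a bounded inverse on $C(Q)$, so the unique solution is
  \[
    \theta(\cdot\,;\bv,\theta_0)=(I+A_\bv)^{-1}h .
  \]
  By \eqref{eq:volterra} with $\lambda=1$ and Sobolev's theorem, the linear map
  $\bv\mapsto A_\bv$ is continuous from $H$ to the bounded operators on $C(Q)$.
  Inversion is continuous on the set of invertible operators, so the solution
  depends continuously on $\bv$.
\end{proof}

\end{document}
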